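\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ora}{\overrightarrow}

\title{Subdivisions of complete digraphs in tournaments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao, Popielarz and Snyder proved that minimum out-degree $(2+o(1))k^2$
forces a tournament to contain a subdivision of the complete directed graph on
$k$ vertices. We give a self-contained proof that takes less than a page: if the
$k$ vertices of smallest out-degree are used as branch vertices, then the paths
can be chosen greedily. The argument needs minimum out-degree only $2k^2+k$, and
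all the paths have length at most $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\ora{K}_k$ for the digraph with $k$ vertices and all $k(k-1)$ possible
edges. A \emph{subdivision} of $\ora{K}_k$, or a $T\ora{K}_k$ for short, consists
of a set $B$ of $k$ \emph{branch vertices} and a directed path from $x$ to $y$
for each ordered pair $(x,y)$ of distinct vertices of $B$, where the interiors of
these paths are disjoint from each other and from $B$. This note concerns the
minimum out-degree that forces a $T\ora{K}_k$ in a tournament.

For undirected graphs, Mader~\cite{Mader} proved that large average degree forces
a subdivision of $K_k$. The correct order of magnitude, $k^2$, was found by
Bollob\'as and Thomason~\cite{BT} and by Koml\'os and Szemer\'edi~\cite{KS}.
There is no such result for general digraphs. Every $T\ora{K}_3$ has an even
directed cycle, whereas Thomassen~\cite{Thomassen} found digraphs of arbitrarily
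large minimum out-degree with none.

Tournaments behave better. For $k\ge 2$, let $d(k)$ be the least integer such
that every tournament of minimum out-degree at least $d(k)$ contains a
$T\ora{K}_k$. Gir\~ao and Snyder~\cite{GS} showed that $d(k)$ exists, and
Gir\~ao, Popielarz and Snyder~\cite{GPS} then found its order of growth.

\begin{theorem}[Gir\~ao, Popielarz and Snyder]\label{thm:main}
The function $d$ satisfies
\[
  k^2/4\le d(k)\le (2+o(1))k^2 .
\]
\end{theorem}

The lower bound, as in~\cite{GPS}, comes from counting vertices. In a tournament,
at least $\binom k2$ paths of a $T\ora{K}_k$ have an inner vertex, so the
subdivision has at least $k+\binom k2\ge k^2/2+1$ vertices. Put
$r=\lceil k^2/4\rceil-1$. The tournament on $\mathbb Z_{2r+1}$ in which $i$ sends
edges to $i+1,\dots,i+r$ has all out-degrees equal to $r$, and only
$2r+1<k^2/2+1$ vertices. Hence $d(k)\ge r+1\ge k^2/4$.

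The substance of the theorem is the upper bound. Its precise form
in~\cite[Theorem~2.4]{GPS} is that minimum out-degree $2k^2+147k^{7/4}$ forces a
$T\ora{K}_k$ whose paths have length at most $3$. That proof, the only earlier
one we know of, tries to embed the subdivision on $k$ vertices of nearly equal
degree. An attempt that fails early yields a vertex cut, and the search restarts
on one side of it with new branch vertices. When this process ends, the missing
paths are routed through the accumulated cuts, using an expansion property of
minimal cuts and Hall's theorem. The analogous theorem for immersions, due to
Gir\~ao and Hancock~\cite{GH}, is also proved by passing to a nested sequence of
subtournaments.

We show that the first attempt always succeeds if the branch vertices are the $k$
vertices of \emph{smallest out-degree}, however far apart their degrees are. The
iteration, the cuts and Hall's theorem are then all unnecessary. The paths still
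have length at most $3$, and the bound improves to $d(k)\le 2k^2+k$.

Both ingredients of the proof have precedents. Landau~\cite{Landau} observed that
a vertex $y$ of minimum out-degree in a tournament can be reached from every
vertex in at most two steps. Zhou, Bang-Jensen and Yan~\cite[Lemma~2.1]{ZBY} gave
a robust version: for every $c$, all but at most $2c$ out-neighbours of $y$ are
joined to $y$ by at least $c$ paths of length $2$. They used sets of such `nearly
in-dominating' vertices to build short paths greedily in linkage problems. Our
Lemma~\ref{lem:path} is a variant of their lemma and rests on the same count. The
second ingredient, giving priority to paths of length $2$, appears in the proof
of~\cite[Lemma~2.3]{GPS}. What we add is the observation that these two ideas,
combined through a suitable weighting, already prove the whole theorem.

\subsection{Notation and Organization}
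All digraphs are finite and have no loops. Paths are directed, and the
\emph{length} of a path is its number of edges. We write $u\to v$ if there is an
edge from $u$ to $v$, and we set $N^+(v)=\{u: v\to u\}$, $N^-(v)=\{u: u\to v\}$
and $d^+(v)=|N^+(v)|$. These always refer to the whole tournament $T$. The least
out-degree in $T$ is $\delta^+(T)$, and $T[A]$ is the subtournament induced by
$A$.

Section~\ref{sec:main} contains the entire proof of the upper bound in
Theorem~\ref{thm:main}. Section~\ref{sec:final} gives two by-products, including
a reduction of the constant $2$ to $3/2$, and recalls an open problem.

\section{Subdivisions of complete directed graphs}\label{sec:main}

We need one lemma. It finds a short path from $x$ to $y$ avoiding a set $U$ of
vertices that are already in use.

\begin{lemma}\label{lem:path}
Let $T$ be a tournament, let $U\subseteq V(T)$, and let $x,y\in U$ be distinct.
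Suppose that $d^+(v)\ge d^+(y)$ for every $v\notin U$, and that
\begin{equation}\label{eq:condition}
  d^+(x)>|N^+(x)\cap U|+2\,|N^-(y)\cap U| .
\end{equation}
Then there is a path of length $2$ or $3$ from $x$ to $y$ with no inner vertex
in $U$.
\end{lemma}

\begin{proof}
Put $A=N^+(x)\setminus U$ and $s=|N^-(y)\cap U|$, so that $|A|\ge 2s+1$ by
\eqref{eq:condition}. A vertex of $A\cap N^-(y)$ would give a path of length $2$,
so we may assume that $A\subseteq N^+(y)$.

The average in-degree of $T[A]$ is $(|A|-1)/2\ge s$, so some $a\in A$ has at
least $s$ in-neighbours in $A$. These vertices, and $a$ itself, lie in
$N^+(y)\setminus N^+(a)$. Since $d^+(a)\ge d^+(y)$, we get
\[
  |N^+(a)\setminus N^+(y)|\ge |N^+(y)\setminus N^+(a)|\ge s+1 .
\]
As $y\notin N^+(a)$, the set on the left is $N^+(a)\cap N^-(y)$. At most $s$ of
its vertices are in $U$, so it contains a vertex $b\notin U$. Then $xaby$ is the
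required path.
\end{proof}

The following theorem is the quantitative form of the upper bound.

\begin{theorem}\label{thm:embedding}
If $k\ge 2$ and $T$ is a tournament with $\delta^+(T)\ge 2k^2+k$, then $T$
contains a $T\ora{K}_k$ in which every path has length at most $3$.
\end{theorem}

The plan is to add the paths one at a time, shortest first. This rule ensures
that each path adds at most $4$ to the right-hand side of \eqref{eq:condition}
for any pair that is still to be joined, so the lemma always supplies another
path.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $B$ consist of $k$ vertices of smallest out-degree, with ties broken
arbitrarily. The edges of $T[B]$ join half of the ordered pairs in $B$, and
$m=\binom k2$ ordered pairs remain. At each stage, let $U$ consist of $B$ and the
inner vertices of the paths chosen so far. Call a path \emph{available} if it has
length $2$ or $3$, joins an ordered pair in $B$ that is not yet joined, and has
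no inner vertex in $U$. As long as there is an available path, choose a shortest
one.

Suppose that the process stops with some pair $(x,y)$ not joined. Give each
vertex $v$ the weight
\[
  w(v)=\mathbf 1_{x\to v}+2\cdot\mathbf 1_{v\to y}\le 3 .
\]
An inner vertex $v$ of a chosen path of length $3$ has weight at most $2$.
Indeed, otherwise $x\to v\to y$, and the shorter path $xvy$ was available when
that path was chosen. Hence the interior of each chosen path, whether it has one
vertex or two, has total weight at most $4$. Fewer than $m$ paths were chosen, so
\[
  |N^+(x)\cap U|+2\,|N^-(y)\cap U|=\sum_{v\in U}w(v)<3k+4m=2k^2+k\le d^+(x).
\]
Also $d^+(v)\ge d^+(y)$ for all $v\notin U$, because $y\in B\subseteq U$. By
Lemma~\ref{lem:path} there is an available path from $x$ to $y$, a contradiction.
So every pair is joined, and we have the required $T\ora{K}_k$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. As noted in~\cite{GPS,GH},
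paths of length $3$ cannot be avoided when $k\ge 4$. To see this, replace each
vertex of a cyclic triangle by a large transitive tournament. Some two branch
vertices $x,y$ lie in the same part, say with $y\to x$, and then no path of
length at most $2$ leads from $x$ to $y$.

\section{Concluding remarks and open problems}\label{sec:final}

The proof of Theorem~\ref{thm:embedding} used nothing about the $m$ pairs to be
joined except that $\delta^+(T)\ge 3k+4m$. We may therefore identify $B$ with the
vertex set of any digraph on $k$ vertices and take the pairs to be its edges.
This gives the following.

\begin{theorem}\label{thm:general}
Let $D$ be a digraph with $k$ vertices and $m$ edges. Every tournament $T$ with
$\delta^+(T)\ge 3k+4m$ contains a subdivision of $D$ in which every edge is
replaced by a path of length $2$ or $3$.
\end{theorem}

If $D$ has no isolated vertices then $k\le 2m$, so $\delta^+(T)\ge 10m$ suffices.
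This is~\cite[Theorem~4.1]{GPS} with an explicit constant.

Lemma~\ref{lem:path} also gives a better constant in Theorem~\ref{thm:main} if
the greedy step is replaced by a stronger tool. Munh\'a Correia, Pokrovskiy and
Sudakov~\cite[Theorem~1.5]{MPS} proved that, for all sufficiently large $m$,
given $m$ matchings of size at least $m+20m^{15/16}$ in a multigraph, one can
pick an edge from each so that the $m$ edges picked are pairwise vertex-disjoint.

\begin{theorem}\label{thm:threehalves}
We have $d(k)\le (3/2+o(1))k^2$.
\end{theorem}

\begin{proof}
Let $k$ be large, let $m=\binom k2$, and suppose that
$\delta^+(T)\ge 3(k+m+20m^{15/16})$. Choose $B$ as before, and let $(x,y)$ be one
of the $m$ pairs to be joined. Put $W=(N^+(x)\cap N^-(y))\setminus B$. The sets
$N^+(x)\setminus(B\cup W)$ and $N^-(y)\setminus(B\cup W)$ are disjoint, so the
edges directed from the first to the second form a bipartite graph. By
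K\H{o}nig's theorem, this graph has a matching $M$ and a vertex cover $C$ with
$|M|=|C|$. Every path of length $2$ or $3$ from $x$ to $y$ has an inner vertex in
$U=B\cup W\cup C$, so Lemma~\ref{lem:path} gives
\[
  d^+(x)\le 3|U|=3(k+|W|+|M|).
\]
Introduce a new vertex $v'$ for each $v\in V(T)$, and ignore the directions of
edges. Then $M\cup\{vv':v\in W\}$ is a matching of size at least
$m+20m^{15/16}$. Each of its edges meets $V(T)$ in the interior of a path from
$x$ to $y$, and this interior avoids $B$. The quoted theorem, applied to these
$m$ matchings, selects a path for each pair so that the interiors are disjoint.
\end{proof}

A factor of $6$ still separates the bounds on $d(k)$. To our knowledge, the
following question from~\cite{GPS} remains open.

\begin{question}[Gir\~ao, Popielarz and Snyder]
Does $d(k)/k^2$ tend to $1/4$ as $k\to\infty$?
\end{question}

\end{document}
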